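\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\pp}{{\bar p}}
\newcommand{\qq}{{\bar q}}
\newcommand{\mm}{{\bar m}}
\newcommand{\IS}{\mathbf{IS}}
\newcommand{\VD}{\mathcal D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\hX}{\widehat X}
\newcommand{\hS}{\widehat S}
\newcommand{\hU}{\widehat U}
\newcommand{\MHM}{\mathrm{MHM}}
\newcommand{\MHS}{\mathrm{MHS}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Intersection space duality from a mapping cylinder}
\author{Claude}
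\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Agust\'in, Essig and Fern\'andez de Bobadilla on existence, uniqueness and Verdier duality of intersection space complexes, for pseudomanifolds with compatibly trivialized link bundles. The trivializations define a mapping cylinder in which every singular stratum behaves like a point. K\"unneth complexes are ordinary complexes of sheaves on this space, and uniqueness and duality both come from one comparison of degrees. Three items of the original statement are false when read literally. We give counterexamples and prove these items in corrected form.
\end{abstract}
\maketitle

\section{Introduction}

Banagl's intersection spaces~\cite{Ban10} restore Poincar\'e duality on a pseudomanifold by modifying the space near its singularities. The theory has been approached through differential forms in depth one and two~\cite{BandR,Ess}, through perverse sheaves for isolated hypersurface singularities~\cite{BBM}, and through chain complexes~\cite{Ges}. For toric examples see~\cite{BG}.

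For stratifications of arbitrary depth, Agust\'in and Fern\'andez de Bobadilla~\cite{AF} defined intersection space pairs, and gave axioms for intersection space complexes modelled on those of Goresky and MacPherson~\cite{GM}. These axioms do not determine the complex. Together with Essig~\cite{AEF}, they fixed compatible trivializations of the link bundles and added to the axioms a \emph{K\"unneth structure}, which makes the complex a product along each stratum. Their main theorem asserts uniqueness, and hence duality, for such complexes. Its proof develops cones and adjunctions in a recursively defined category, compares triangles in it, and introduces a dual set of axioms. It rests on the obstruction theory of~\cite{AF} and on an inspection of the inverse limit construction of that paper.

Our proof needs none of this. We attach to $X$ the mapping cylinders of the projections from the tubes to the normal slices. K\"unneth complexes then form a full triangulated subcategory of the derived category of one space $\hX$, and on each singular stratum of $\hX$ they are just graded vector spaces (Lemma~\ref{lem:point}). So a morphism $A\to B$ extends across a stratum whenever the stalks of $A$ lie in degrees $\geq m$ and the costalks of $B$ in degrees $\leq m$. Extending the identity of $\Q$ gives uniqueness. Extending the multiplication of $\Q$ gives duality.

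\begin{thm}[Main Theorem; cf.\ {\cite[Theorem 1.1]{AEF}}]\label{thm:main}
Let $X$ be a $d$-dimensional stratified pseudomanifold with a compatible system of trivializations, and let $\pp,\qq$ be complementary perversities. In the duality statements $X$ is oriented.
\begin{enumerate}
\item A K\"unneth intersection space complex $\IS_\pp$ exists, and is unique up to K\"unneth isomorphism.
\item There is a K\"unneth isomorphism $\IS_\pp\cong\VD\IS_\qq[-d]$.
\item The complex $\IS_\mm$ of lower middle perversity is self-dual if and only if $X$ satisfies the Witt condition $H^l(L;\IS_\mm)=0$ for all links $L$ of even dimension $2l$.
\item $H^r(X;\IS_\pp)\cong H_c^{d-r}(X;\IS_\qq)^\vee$.
\item Every intersection space pair associated with the trivializations has rational cohomology $H^*(X;\IS_\pp)$. For compact $X$, therefore,
\[H^r(I^\pp X,I^\pp X_{d-2};\Q)\cong H^{d-r}(I^\qq X,I^\qq X_{d-2};\Q)^\vee.\]
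\item If the stratification and the trivializations are complex algebraic, then $\IS_\pp$ lifts to the derived category of mixed Hodge modules. The lifts can be chosen so that the dualities on $X$ in {\rm(2)--(4)} respect them, up to the Tate twist by $d/2$. The K\"unneth lift is unique if the groups~\eqref{eq:ext} vanish.
\end{enumerate}
\end{thm}

Orientation and compactness are tacit in~\cite{AEF}. Apart from that, our statement departs from the original at three points, and Section~\ref{sec:examples} shows that the literal statement fails at each of them.
\begin{itemize}
\item In (1), K\"unneth structures must be compatible at the level of complexes, which is how they are used in the cone construction of~\cite[Lemma 5.6]{AEF}. If compatibility is only an identity in the derived category, the Betti numbers are not determined (Example~\ref{ex:coherence}).
\item Witt spaces are not defined in~\cite{AEF}. The condition in (3) is Siegel's~\cite{Sie} if the even-dimensional links have no singular strata, for instance in depth one or for complex varieties. In general Siegel's condition does not suffice (Example~\ref{ex:witt}).
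\item In (6), a lift need not exist for merely topological trivializations, and need not be unique for algebraic ones (Example~\ref{ex:hodge}).
\end{itemize}

Several ingredients are borrowed. The idea of K\"unneth structures is from~\cite{AEF}. The cone formula for existence and the self-duality of the axioms are from~\cite[Theorems 7.3 and 10.1]{AF}; we reprove what we use. Sheaves on diagrams of spaces are classical~\cite[\S5]{Del}, and $\hX$ is a non-Hausdorff homotopy colimit like those of~\cite{FM}. Extension across contractible strata is the method used for tilting sheaves~\cite[\S1]{Tilt} and parity sheaves~\cite{JMW}. The pairing with values in compactly supported cochains is a sheaf version of Banagl's wedge product~\cite{BandR}. What we add is the passage to $\hX$, which makes these methods applicable.

\section{Notation}

Let $S_0$ be the regular part of $X$. Let $S_1,\dots,S_k$ be the singular strata, taken connected, with codimensions $2\leq c_1\leq\dots\leq c_k$. Put $p_n=\pp(c_n)$ and $q_n=\qq(c_n)$, so that $p_n+q_n=c_n-2$.

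All our spaces have strata indexed by $0,\dots,k$, some possibly empty. In each of them, $U_n$ is the union of the strata of index at most $n$. When $n\geq1$ is fixed, $\iota$ and $\theta$ denote the inclusions into $U_n$ of the open set $U_{n-1}$ and of its closed complement. We work in the bounded below derived category $D^+$ of sheaves of $\Q$-vector spaces, and all functors are derived. Mapping cones are written $C(f)$, and $\VD$ is Verdier duality.

\section{Systems of trivializations}

\subsection{Compatible trivializations}
We recall what we need from~\cite[\S3]{AEF}. The normal slice $Z^i$ of $S_i$ is the closed cone, with vertex $v_i$, on the compact link $L^i$. Put $Z^{k+1}=X$. For $1\leq i<j\leq k+1$, the $i$-th stratum $S^j_i$ of $Z^j$ has a tubular neighborhood with a stratum-preserving trivialization $T^j_i\cong Z^i\times S^j_i$. Let $\rho_{ij}\colon T^j_i\to Z^i$ be the projection. Compatibility of the trivializations gives
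\begin{equation}\label{eq:trans}
\rho_{hj}\text{ extends }\rho_{hi}\circ\rho_{ij}\qquad(h<i<j).
\end{equation}

For a nonempty set $I\subset\{1,\dots,k+1\}$ put
\[
Z_I=\Big\{(z_i)\in\prod_{i\in I}Z^i\ :\ z_j\in T^j_i\text{ and }\rho_{ij}(z_j)=z_i\text{ for all }i<j\text{ in }I\Big\}.
\]
Through its last coordinate, $Z_I$ is an intersection of tubes in $Z^{\max I}$. Its $n$-th stratum $S_{n,I}$ is empty unless $n\leq\min I$. Forgetting coordinates gives stratum-preserving maps $\rho_{JI}\colon Z_I\to Z_J$ for $J\subset I$. By~\eqref{eq:trans}, the equations of $Z_I$ need only be imposed for consecutive elements of $I$. This has two consequences, for $1\leq n\leq k$.
\begin{itemize}
\item[(P1)] If $n<\min I$, then $Z_{I\cup\{n\}}\to Z_I$ is a homeomorphism onto a neighborhood of $S_{n,I}$.
\item[(P2)] If $n=\min I$, then $Z_I\to Z^n$ is the projection of a product $Z^n\times S_{n,I}$, and $S_{n,I}$ is a manifold, possibly with boundary.
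\end{itemize}

\subsection{The mapping cylinder}
Let $\hX$ be the set $\coprod_I Z_I$, with the topology whose basic open sets are
\[
V^+=\coprod_{I\supset J}\rho_{JI}^{-1}(V),\qquad V\subset Z_J\text{ open}.
\]
It has strata $\hS_n=\coprod_I S_{n,I}$, and $\hU_n=\hS_0\cup\dots\cup\hS_n$ is open. A sheaf $K$ on $\hX$ is the same as a family of sheaves $K_I=K|_{Z_I}$ with transitive maps
\[\beta_{JI}\colon\rho_{JI}^*K_J\to K_I.\]
Since $V^+$ is the smallest open set containing $V$, direct image along the projection $Z_J^+\to Z_J$ is the exact functor $K\mapsto K_J$. Hence, for every complex $K$,
\begin{equation}\label{eq:sections}
R\Gamma(V^+;K)=R\Gamma(V;K_J).
\end{equation}
The same holds on $\hU_n$ and on $\hS_n$.

\section{K\"unneth structures}

\begin{mydef}[K\"unneth complexes]\label{def:kun}
A \emph{K\"unneth complex} is an object of $D^+(\hX)$ for which all $\beta_{JI}$ are isomorphisms. A \emph{K\"unneth morphism} is any morphism in $D^+(\hX)$ between two such objects. We use the same words on $\hU_n$ and $\hS_n$.
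\end{mydef}

The condition is checked on stalks. So it holds for constant complexes, and it is preserved by cones, tensor products, restriction to unions of strata, and extension by zero from them.

\begin{rem}\label{rem:compare}
In~\cite[\S5]{AEF}, a K\"unneth complex consists of complexes $K_j$ on the $Z^j$ and isomorphisms $\beta^j_i\colon K_j|_{T^j_i}\to\rho_{ij}^*K_i$ with
\begin{equation}\label{eq:cocycle}
\beta^j_h=\rho_{ij}^*\beta^i_h\circ\beta^j_i\quad\text{on }T^j_h\cap T^j_i.
\end{equation}
Our objects give such data. The sets $I$ with one element give the $K_j$, those with two give the $\beta^j_i$, and those with three give~\eqref{eq:cocycle}. Our morphisms commute with the $\beta^j_i$. Conversely, quasi-isomorphisms $\beta^j_i$ which satisfy~\eqref{eq:cocycle} as maps of complexes define one of our objects: take for $K_I$ the pullback of $K_{\min I}$.
\end{rem}

\begin{lemma}[Strata behave like points]\label{lem:point}
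Let $1\leq n\leq k$.
\begin{itemize}
\item[(a)] The stalk at $v_n\in Z_{\{n\}}$ is an equivalence from K\"unneth complexes on $\hS_n$ to $D^+(\Q)$, that is, to bounded below graded vector spaces. Its inverse is the constant complex functor.
\item[(b)] The functors $\iota_*$ and $\theta^!$ commute with $K\mapsto K_I$ and preserve K\"unneth complexes.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $a\colon O\to\hS_n$ be the inclusion of the open set $O=\{v_n\}^+=\coprod_{I\ni n}S_{n,I}$, and let $K$ be K\"unneth. By (P1), an open set $V\subset S_{n,J}$ has a homeomorphic copy $V'\subset S_{n,J\cup\{n\}}$, and $V^+\cap O=V'^+$. So~\eqref{eq:sections} shows that $K\to a_*a^*K$ is an isomorphism, and that
\[R\Gamma(\hS_n;K)=R\Gamma(O;K)=K_{v_n}.\]
The stalk functor is thus right adjoint to the constant complex functor, with invertible unit. The cone of the counit is K\"unneth and vanishes at $v_n$. It therefore vanishes on $O$, and hence everywhere.

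(b) By~\eqref{eq:sections}, $(\iota_*K)_I=\iota_*(K_I)$. We check that the maps $\beta$ of $\iota_*K$ are invertible along the $n$-th stratum. For $I\subset I\cup\{n\}$ this is (P1). For $\{n\}\subset I\cup\{n\}$ it follows from (P2), because multiplying a space by a ball or half-ball does not change the cohomology of a complex pulled back from it~\cite[\S2.7]{KS}. Transitivity now gives it for $J\cup\{n\}\subset I\cup\{n\}$, and then for $J\subset I$. For $\theta^!$ use the triangle
\begin{equation}\label{eq:triangle}
\theta^!K\to\theta^*K\to\theta^*\iota_*\iota^*K\xrightarrow{[1]}.\qedhere
\end{equation}
\end{proof}

\begin{lemma}[Extension of morphisms]\label{lem:ext}
Let $A,B$ be K\"unneth complexes. Suppose that for each $n\geq1$ there is an integer $m_n$ with $\theta^*A\in D^{\geq m_n}$ and $\theta^!B\in D^{\leq m_n}$ on $\hS_n$. Then every morphism from $A$ to $B$ over $\hU_0$ extends to $\hX$.
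\end{lemma}

\begin{proof}
Apply $\Hom(A,-)$ to $\theta_*\theta^!B\to B\to\iota_*\iota^*B$. The obstruction to extending from $\hU_{n-1}$ to $\hU_n$ lies in $\Hom(\theta^*A,\theta^!B[1])$. By Lemma~\ref{lem:point}, this consists of the maps from a graded vector space in degrees $\geq m_n$ to one in degrees $<m_n$. It is zero.
\end{proof}

\section{The K\"unneth intersection space complex}

\subsection{Existence and uniqueness}
The axioms $(c_n)$ and $(d_n)$ of~\cite[\S6]{AEF} for perversity $\pp$ say that, along the $n$-th stratum,
\begin{equation}\tag{$*_\pp$}
\theta^*K\to\tau_{>q_n}\theta^*\iota_*\iota^*K\quad\text{is an isomorphism}\qquad(1\leq n\leq k).
\end{equation}
By the long exact sequence of~\eqref{eq:triangle}, this is equivalent to
\begin{equation}\label{eq:sym}
\theta^*K\in D^{\geq q_n+1},\qquad\theta^!K\in D^{\leq q_n+1},\qquad\mathcal H^*(\theta^!K)\xrightarrow{\,0\,}\mathcal H^*(\theta^*K).
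\end{equation}

\begin{mydef}\label{def:KIS}
A \emph{K\"unneth intersection space complex} of perversity $\pp$ is a K\"unneth complex which is isomorphic to $\Q$ on $\hU_0$ and satisfies $(*_\pp)$.
\end{mydef}

By Lemma~\ref{lem:point}, it is enough to check $(*_\pp)$ at the vertices $v_n$.

\begin{rem}
The other requirements of~\cite{AEF}, constructibility and vanishing outside degrees $0,\dots,d$, are automatic. The cohomology sheaves are constant on strata by Lemma~\ref{lem:point}. Inductively, $(\iota_*\iota^*K)_{v_n}=R\Gamma(L^n;K)$ is the cohomology of a constructible complex on a compact pseudomanifold, so it is finite-dimensional~\cite[V.3]{Bor}. It lies in degrees $0,\dots,c_n$. Indeed, the $h$-th stratum of the punctured slice has dimension $c_n-c_h$, and by~\eqref{eq:sym} the $!$-restriction of $K$ to it lies in degrees $\leq c_h$ (with $c_0=0$).
\end{rem}

\begin{lemma}\label{lem:rigid}
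A morphism between two complexes satisfying $(*_\pp)$ is an isomorphism if it is one on the regular part.
\end{lemma}

\begin{proof}
If it is an isomorphism on $U_{n-1}$, then $(*_\pp)$ shows that it is one on the $n$-th stratum.
\end{proof}

\begin{prop}[Existence and uniqueness]\label{prop:unique}
Up to K\"unneth isomorphism, there is exactly one K\"unneth intersection space complex $\IS_\pp$ of perversity $\pp$.
\end{prop}

\begin{proof}
Start with $\Q$ on $\hU_0$. Given $K$ on $\hU_{n-1}$, put $M=\theta^*\iota_*K$. By Lemma~\ref{lem:point}, $M=\tau_{\leq q_n}M\oplus\tau_{>q_n}M$. Then
\[C\big(\iota_*K\to\theta_*M\to\theta_*\tau_{\leq q_n}M\big)[-1]\]
is a K\"unneth complex on $\hU_n$ which extends $K$ and satisfies $(*_\pp)$.

Given two such complexes on $\hX$, the identity of $\Q$ extends to a morphism between them, by~\eqref{eq:sym} and Lemma~\ref{lem:ext} with $m_n=q_n+1$. It is an isomorphism by Lemma~\ref{lem:rigid}.
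\end{proof}

We also write $\IS_\pp$ for the restrictions to $X$, the slices and the links.

\subsection{Intersection space pairs}
We recall the construction of~\cite[\S3.3]{AF} for product truncations. As there, the tube structure of $Z^n\setminus v_n=L^n\times(0,1]$ is the product of that of $L^n$ with the interval.

Call a subset $W$ of $X$ or of a slice \emph{$n$-saturated} if it lies in $U_n$ and meets each of the first $n$ tubes in a union of fibres $Z^h\times\{s\}$. Such a $W$ meets the $n$-th tube in a set $Z^n\times B$. Removing $(Z^n\setminus L^n)\times B$ leaves an $(n-1)$-saturated set $W'\supset L^n\times B$. The link $L^n$ is also $(n-1)$-saturated. Define pairs of spaces by $P_0(W)=(W,\emptyset)$ and
\begin{equation}\label{eq:pair}
P_n(W)=P_{n-1}(W')\cup_{\Lambda_n\times B}\big(C(f_n)\times B\big),\qquad\Lambda_n=P_{n-1}(L^n).
\end{equation}
Here $f_n\colon A_n\to\Lambda_n$ is a chosen truncation: a map of pairs which is an isomorphism on rational homology in degrees $\leq q_n$, where $A_n$ has no rational homology in higher degrees. The vertex belongs to both members of the pair $C(f_n)$. The intersection space pair $(I^\pp X,I^\pp X_{d-2})$ is $P_k(X)$.

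\begin{prop}\label{prop:pairs}
For any choice of truncations, $H^*(P_k(X);\Q)\cong H^*(X;\IS_\pp)$.
\end{prop}

\begin{proof}
We first insert collars, so that the mapping cones come to lie over the strata. Define pairs $Q_n(W)$ and maps $\kappa\colon P_n(W)\to Q_n(W)$ inductively, starting from $Q_0=P_0$. Put
\[\Lambda'_n=Q_{n-1}(L^n),\qquad C_n=C(\kappa f_n),\qquad N_n=C_n\cup_{\Lambda'_n\times0}\big(\Lambda'_n\times[0,1]\big).\]
Define $Q_n(W)$ as in~\eqref{eq:pair}, attaching $N_n\times B$ along $\Lambda'_n\times1\times B$. Extend $\kappa\colon\Lambda_n\to\Lambda'_n\times1$ to $C(f_n)\to N_n$ by running the first half of each cone line down the collar. The inclusions $\Lambda_n\subset C(f_n)$ and $\Lambda'_n\times1\subset N_n$ are cofibrations. So, by induction and the gluing lemma, $\kappa$ is a homotopy equivalence on both members of each pair.

There are maps $g\colon Q_n(W)\to W$, where $N_n\to Z^n$ sends $C_n$ to $v_n$ and is $g\times\mathrm{id}$ on the collar. The part of $N_n$ over $Z^n\setminus v_n$ is $Q_{n-1}(Z^n\setminus v_n)$, so step $n$ changes nothing over the earlier strata. Consequently $Q_k(Z^j)$ restricts over $T^j_i$ to $Q_k(Z^i)\times S^j_i$. Pulling back along the last coordinate, we obtain a diagram of pairs over the diagram $(Z_I)$. Over each point of the $n$-th stratum the fibre is $C_n$, and the maps of the diagram are the identity on fibres.

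Let $F_I$ be the sheafification of the complex of relative singular cochains $V\mapsto C^*(g^{-1}V;\Q)$ on $Z_I$. Pullback of cochains makes $(F_I)$ a complex $F$ on $\hX$, which resolves $\Q$ on $\hU_0$. For paracompact open $V$ we have $H^*(V;F_I)=H^*(g^{-1}V;\Q)$ by the usual argument~\cite[III.1]{Bre}: the sheaves are fine, their sections are the cochains modulo those that vanish locally over $V$, and the latter form an acyclic complex by subdivision.

By (P1) and (P2), a point of $S_{n,I}$ has a basis of neighborhoods whose preimages deformation retract to the fibre $C_n$. So the stalk of $F$ there has cohomology $H^*(C_n)$, and $F$ is K\"unneth. At $v_n$, the map $\theta^*F\to\theta^*\iota_*\iota^*F$ induces the first arrow of the long exact sequence
\[\cdots\to H^r(C_n)\to H^r(\Lambda'_n)\to H^r(A_n)\to\cdots.\]
Since $\kappa f_n$ is a truncation, $H^r(C_n)$ is zero for $r\leq q_n$ and maps isomorphically to $H^r(\Lambda'_n)$ for $r>q_n$. This is $(*_\pp)$, so $F\cong\IS_\pp$ by Proposition~\ref{prop:unique}. Now take $V=X$.
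\end{proof}

\subsection{Duality}
Let $X$ be oriented. The product structure of the tubes makes each $S_i$ orientable. Choosing orientations of the $S_i$, we get orientations of the slices and of the $S^j_i$ which the trivializations respect.

\begin{prop}\label{prop:dual}
Let $Y$ be $X$ or the interior of a slice. There are isomorphisms $\IS_\pp|_Y\cong\VD(\IS_\qq|_Y)[-\dim Y]$, which carry the $\beta^j_i$ of $\IS_\pp$ to the inverse transposes of those of $\IS_\qq$.
\end{prop}

\begin{proof}
Let $\Q_!$ be the extension by zero of $\Q$ from $\hU_0$ to $\hX$. By~\eqref{eq:triangle}, the stalk of $\theta^!\Q_!$ at $v_n$ is $R\Gamma_c(L^n_{\rm reg};\Q)[-1]$, which lies in degrees $\leq c_n$. On the other hand, $\theta^*(\IS_\pp\otimes\IS_\qq)$ lies in degrees $\geq(q_n+1)+(p_n+1)=c_n$. By Lemma~\ref{lem:ext}, the multiplication of $\Q$ extends to a K\"unneth morphism
\[\mu\colon\IS_\pp\otimes\IS_\qq\to\Q_!.\]
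Restrict $\mu$ to $Y$ and compose it with the orientation $\Q_!|_Y\to\omega_Y[-\dim Y]$, where $\omega_Y$ is the dualizing complex. By adjunction we get
\[\IS_\pp|_Y\to G:=\VD(\IS_\qq|_Y)[-\dim Y],\]
which is an isomorphism on the regular part.

Verdier duality exchanges $\theta^*$ and $\theta^!$. So, stalkwise along the $n$-th stratum, $\mathcal H^r(\theta^!G)\to\mathcal H^r(\theta^*G)$ is the transpose of
\[\mathcal H^{c_n-r}(\theta^!\IS_\qq)\to\mathcal H^{c_n-r}(\theta^*\IS_\qq).\]
As $c_n-(p_n+1)=q_n+1$, the complex $G$ satisfies~\eqref{eq:sym}. By Lemma~\ref{lem:rigid} our map is an isomorphism. Finally, since $\mu$ is a K\"unneth morphism, the $\beta^j_i$ identify the pairing on $T^j_i$ with the pullback of the pairing on $Z^i$. This is the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(1)--(5)}]
Items (1) and (2) are Propositions~\ref{prop:unique} and~\ref{prop:dual}. Taking hypercohomology gives (4), and then Proposition~\ref{prop:pairs} gives (5). By (1) and (2), $\IS_\mm$ is self-dual exactly when it also satisfies $(*_{\bar n})$ for the upper middle perversity $\bar n$. The two conditions differ only in odd codimensions $2l+1$, where one involves $\tau_{>l}$ and the other $\tau_{>l-1}$ of $R\Gamma(L;\IS_\mm)$. This proves (3).
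\end{proof}

\subsection{Mixed Hodge modules}
Let $X=Y^{k+1}$ be an algebraically stratified complex variety. We call the trivializations \emph{algebraic} if:
\begin{itemize}
\item each $Z^i$ is a neighborhood of $v_i$ in a stratified variety $Y^i$ whose last stratum is $\{v_i\}$;
\item each $\rho_{ij}$ extends to a smooth stratum-preserving morphism to $Y^i$ from a Zariski neighborhood of the $i$-th stratum of $Y^j$, and~\eqref{eq:trans} still holds.
\end{itemize}
This is automatic for isolated singularities. The splittings by subtori in~\cite[\S4]{AEF} are also of this kind. Define varieties $Y_I\supset Z_I$ by the same equations as before. They satisfy (P1), and the maps between them are smooth.

We use two published facts. First, Saito's categories $D^b\MHM$~\cite{Sai}, their six operations, and the conservative functor to underlying complexes lift to stable $\infty$-categories~\cite{Tub}. Second, $\Ext^r$ vanishes for $r\geq2$ in the category $\MHS$ of polarizable mixed Hodge structures~\cite{Bei}. In particular, each object of $D^b\MHS$ is the sum of its shifted cohomology objects.

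The open sets $Z_{\{i\}}^+$ cover $\hX$, with intersections $Z_I^+$. By~\eqref{eq:sections}, the K\"unneth complexes on $Z_I^+$ form a category equivalent to $D^+(Z_I)$. By descent, those on $\hX$ form the $\infty$-categorical limit $\lim_ID^+(Z_I)$. Accordingly, a \emph{lift} of $\IS_\pp$ is an object of $\lim_ID^b\MHM(Y_I)$ which is $\Q$ on the regular part and has underlying K\"unneth complex $\IS_\pp$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,{\rm(6)}]
Lemma~\ref{lem:point} holds in this limit, with $D^b\MHS$ in place of $D^+(\Q)$. For (a), by (P1) the limit over the $n$-th strata may be computed on the sets $I\ni n$, among which $\{n\}$ is initial. Part (b) is smooth base change.

Let $K$ be a lift over the strata of index less than $n$, and put $M=(\iota_*K)_{v_n}$. The extensions of $K$ satisfying $(*_\pp)$ are the objects $C(\iota_*K\to\theta_*C(s))[-1]$, where $s$ is a section of $M\to\tau_{>q_n}M$. Sections exist, and they form a torsor under
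\begin{equation}\label{eq:ext}
\Hom(\tau_{>q_n}M,\tau_{\leq q_n}M)=\Ext^1_{\MHS}\big(H^{q_n+1}(L^n;K),H^{q_n}(L^n;K)\big).
\end{equation}
This proves the assertions on existence and uniqueness.

For duality, put $\Omega_I=\omega_{Y_I}(-d_I)[-2d_I]$, where $d_I=\dim_\C Y_I$. These objects restrict to $\Q$ on the regular part and are preserved by smooth pullback. They have no negative self-extensions, and their endomorphisms are determined on the regular part. So they form an object $\Omega$ of the limit. We construct lifts $K,K'$ for $\pp,\qq$ together with a pairing $K\otimes K'\to\Omega$ that extends multiplication. Any such pairing is perfect, by the argument of Proposition~\ref{prop:dual} applied to the underlying complexes. For the middle perversity we also require $K=K'$ and a symmetric pairing.

Suppose this is done below the $n$-th stratum, and write $c=c_n$. Verdier duality on the link gives a perfect pairing
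\[b\colon M\otimes M'\to(\theta^!\Omega)_{v_n}[1]=\Q(-c/2)[1-c].\]
For sections $s,s'$, the obstruction to extending the pairing, as in Lemma~\ref{lem:ext}, is $b(s\otimes s')$. Through $s'$, the pairing $b$ puts $\tau_{\leq q_n}M$ in perfect duality with $\tau_{>p_n}M'$. Hence there is $e\colon\tau_{>q_n}M\to\tau_{\leq q_n}M$ with $b(e\otimes s')=b(s\otimes s')$. Replacing $s$ by $s-e$ removes the obstruction.

In the symmetric case, replace $s=s'$ by $s-e/2$ instead. This works because $b(s\otimes e)=b(s\otimes s)$ by symmetry, while $b(e\otimes e)=0$ since $2q_n<c-1$. Then average the extended pairing with its transpose.

At the end we have $K\cong\VD K'(-d/2)[-d]$ in $D^b\MHM(X)$. On hypercohomology this is an isomorphism of mixed Hodge structures.
\end{proof}

\section{Counterexamples to the literal statement}\label{sec:examples}

These examples are not used in the proof.

\begin{ex}[Compatibility in the derived category is not enough]\label{ex:coherence}
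Let $X=\Sph^{11}$ be the sphere of rays in $\R^6\times\C^3$, with coordinates $(x,z_1,z_2,z_3)$, and let $\Sigma=\{x=0\}=\Sph^5$. Let $S_i\subset\Sigma$ be the set where $z_i$ is the first nonzero coordinate. The codimensions are $6,8,10$. The formulas
\[T_i=\{z_i\neq0,\ |x|,|z_1|,\dots,|z_{i-1}|\leq|z_i|\},\qquad\rho_{i4}=(x,z_1,\dots,z_{i-1})/|z_i|\]
define tubes with compatible trivializations; the projection to $S_i$ sets $x,z_1,\dots,z_{i-1}$ to zero.

Let $u$ be the inclusion of $X\setminus\Sigma$. The map $x/|x|$ to $\Sph^5$ gives a splitting $(u_*\Q)|_\Sigma=\Q_\Sigma\oplus\Q_\Sigma[-5]$. For $t\in H^5(\Sigma)=\Hom(\Q_\Sigma[-5],\Q_\Sigma)$ put
\[K_t=C\big(u_*\Q\xrightarrow{(1,t)}\Q_\Sigma\big)[-1].\]
Its restriction to $\Sigma$ is $\Q[-5]$, and its $!$-restriction is $\Q[-1]$. Its $!$-restrictions to $S_1,S_2,S_3$ thus lie in degrees $1,3,5$, and their maps to the stalks factor through $\Q[-1]$. For the middle perversity $q_n+1=3,4,5$, so every $K_t$ satisfies~\eqref{eq:sym}. The $\rho_{ij}$ preserve $x/|x|$, so the formula for $K_0$ makes sense on $\hX$, and $K_0=\IS_\mm$.

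Since $T_i\cap\Sigma\simeq\Sph^1$, the class $t$ vanishes there. So there are isomorphisms $K_t|_{T_i}\cong K_0|_{T_i}$ extending the identity of $\Q$. On $T_h\cap T_i$ two of them differ by the image of an element of
\[\Hom_{T_h\cap T_i\cap\Sigma}(\Q[-5],\Q[-1])=H^4(\Sph^1\times\Sph^1)=0.\]
Transporting the $\beta^4_i$ of $K_0$ along them, we give $K_t$ a K\"unneth structure for which~\eqref{eq:cocycle} holds in the derived category. However, $H^*(X\setminus\Sigma)\to H^*(\Sigma)$ is the identity in degree $0$ and multiplication by $t$ in degree $5$. So $H^*(X;K_t)=0$ for $t\neq0$, whereas $H^5(X;K_0)=H^6(X;K_0)=\Q$.
\end{ex}

\begin{ex}[Siegel's condition is not enough]\label{ex:witt}
Stratify $X=\Sph^3$ by a great circle and a point on it, with the standard tubes. As a manifold, $X$ is a Witt space in the sense of~\cite{Sie}. The link $L$ of the point is a $2$-sphere with two marked points. The exact sequence $H^0(L_{\rm reg})=\Q\to\Q^2\to H^1(L;\IS_\mm)$ shows that the last group is nonzero. By Theorem~\ref{thm:main}(3), $\IS_\mm$ is not self-dual.
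\end{ex}

\begin{ex}[Hodge lifts]\label{ex:hodge}
Let $E$ be an elliptic curve and $X=E\times\mathbb P^1$, with singular stratum $E\times0$. Trivialize the tube by $\rho(x,z)=\gamma(x)z$, where $\gamma\colon E\to\Sph^1$ is not null-homotopic. The attaching map $\Q_E[-1]\to\theta^*\iota_*\Q$ of $\IS_\mm$ is the class
\[[z]+[\gamma]\in H^1(E\times\C^*)=\Q(-1)\oplus H^1(E).\]
An object of $D^b\MHM(X)$ with underlying complex $\IS_\mm$ would restrict to a shifted Tate twist of $\Q$ on each stratum. The class would then span a Hodge substructure of even weight. This is impossible, since $[\gamma]\neq0$ and $H^1(E)$ has weight one. So there is no lift.

Now let $X=\mathbb P^1$, with singular stratum $\{0\}$. Then $M=\Q\oplus\Q(-1)[-1]$, and the sections are the pairs $(e,1)$ with $e\in\Ext^1_{\MHS}(\Q(-1),\Q)\cong\C/\Q$. An isomorphism between two of the resulting lifts is a rational scalar on each stratum. It forces $(e,1)$ and $(e',1)$ to be proportional, that is, $e=e'$. So there are infinitely many non-isomorphic lifts.
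\end{ex}

\begin{thebibliography}{99}

\bibitem{AEF} M. Agust\'in, J. T. Essig, J. Fern\'andez de Bobadilla, \emph{Self-dual intersection space complexes}, arXiv:2005.14616.

\bibitem{AF} M. Agust\'in, J. Fern\'andez de Bobadilla, \emph{Intersection space constructible complexes}, Doc. Math. 25 (2020); arXiv:1804.06185.

\bibitem{Ban10} M. Banagl, \emph{Intersection spaces, spatial homology truncation, and string theory}, Lecture Notes in Math. 1997, Springer, 2010.

\bibitem{BandR} M. Banagl, \emph{Foliated stratified spaces and a de Rham complex describing intersection space cohomology}, J. Differential Geom. 104 (2016).

\bibitem{BBM} M. Banagl, N. Budur, L. Maxim, \emph{Intersection spaces, perverse sheaves and type IIB string theory}, Adv. Theor. Math. Phys. 18 (2014).

\bibitem{BG} M. Banagl, S. Ghaed Sharaf, \emph{Link bundles and intersection spaces of complex toric varieties}, arXiv:2406.01366.

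\bibitem{Bei} A. Beilinson, \emph{Notes on absolute Hodge cohomology}, Contemp. Math. 55, Part I, Amer. Math. Soc., 1986.

\bibitem{Tilt} A. Beilinson, R. Bezrukavnikov, I. Mirkovi\'c, \emph{Tilting exercises}, Mosc. Math. J. 4 (2004); arXiv:math/0301098.

\bibitem{Bor} A. Borel et al., \emph{Intersection cohomology}, Progr. Math. 50, Birkh\"auser, 1984.

\bibitem{Bre} G. Bredon, \emph{Sheaf theory}, 2nd ed., Springer, 1997.

\bibitem{Del} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).

\bibitem{Ess} J. T. Essig, \emph{Intersection space cohomology of three-strata pseudomanifolds}, J. Topol. Anal. 13 (2021).

\bibitem{FM} X. Fern\'andez, E. G. Minian, \emph{Homotopy colimits of diagrams over posets and variations on a theorem of Thomason}, Homology Homotopy Appl. 18 (2016).

\bibitem{Ges} C. Geske, \emph{Algebraic intersection spaces}, arXiv:1802.03871.

\bibitem{GM} M. Goresky, R. MacPherson, \emph{Intersection homology II}, Invent. Math. 72 (1983).

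\bibitem{JMW} D. Juteau, C. Mautner, G. Williamson, \emph{Parity sheaves}, J. Amer. Math. Soc. 27 (2014); arXiv:0906.2994.

\bibitem{KS} M. Kashiwara, P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem{Sai} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990).

\bibitem{Sie} P. Siegel, \emph{Witt spaces: a geometric cycle theory for $KO$-homology at odd primes}, Amer. J. Math. 105 (1983).

\bibitem{Tub} S. Tubach, \emph{On the Nori and Hodge realisations of Voevodsky motives}, Compos. Math. 161 (2025); arXiv:2309.11999.

\end{thebibliography}

\end{document}
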